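\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\P{{\sf P}}
\def\Q{{\sf Q}}
\def\1{{\sf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cyclic conductance and canonical balanced paths,\\
methods for every ergodic finite Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We define an isoperimetric constant $\chi$ from the one-step transitions of a finite ergodic Markov chain, and show that the mixing time lies between constant multiples of $\chi^{-1/2}$ and $\chi^{-1}\log(1/\pi_0)$, where $\pi_0$ is the least stationary probability. Neither laziness nor reversibility is assumed. This strengthens Montenegro's intersection threshold conductance theorem, which has no converse and is vacuous whenever $\P\P^*$ is reducible. A canonical path method for all ergodic chains follows. It shows that every ergodic walk on a finite group $G$ mixes in $O(\Delta^4p_0^{-1}\log|G|)$ steps, where $\Delta$ is the undirected diameter and $p_0$ is the least probability of a generator. The exponent $4$ is best possible.

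\vspace{1ex}
\noindent {\bf Keywords} : Mixing time, Cheeger inequality, evolving sets, canonical paths, periodicity, Cayley graph.
\end{abstract}

\section{Introduction}

For a lazy Markov chain, conductance determines the mixing time up to a square and a logarithm \cite{JS88,LS88,Mih89,Fill91}. Without laziness a chain can also be slow because it is nearly periodic, and conductance does not detect this. The available substitutes include the spectral gap and spectral profile of $\P\P^*$ \cite{Fill91,GMT06}, the root profile of evolving sets \cite{MP05,MT06}, and Montenegro's intersection conductance \cite{Mon06}. Each gives only a sufficient condition, and each vanishes on some rapidly mixing chains. In this paper we give a conductance which bounds the mixing time of every ergodic finite chain from both sides, together with a path method for estimating it.

Throughout, $\P$ is an ergodic (irreducible and aperiodic) kernel on a finite set $V$ with $|V|\geq2$. Its stationary distribution is $\pi$, its time-reversal is $\P^*(x,y)=\pi(y)\P(y,x)/\pi(x)$, and $\pi_0=\min_v\pi(v)$. Norms are those of $L^2(\pi)$. For $0<\epsilon<1$ the mixing time $\tau(\epsilon)$ is the least $n$ at which all the densities $k_n^x=\P^n(x,\cdot)/\pi(\cdot)$ satisfy $\|k_n^x-1\|\leq\epsilon$. A set $A\subset V$ is {\em proper} if $A\notin\{\emptyset,V\}$, and we write
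\[
m(A)=\pi(A)\pi(A^c),\qquad \Q(A,B)=\sum_{x\in A,\,y\in B}\pi(x)\P(x,y).
\]

Montenegro \cite{Mon06} accounts for vertex congestion by letting each vertex receive flow only up to a fraction $t>0$ of its mass:
\[
\Q_t(A,v)=\min\{\Q(A,v),\,t\pi(v)\},\qquad \Q_t(A,B)=\sum_{v\in B}\Q_t(A,v).
\]
His intersection threshold conductance is
\[
\check\Phi_t(A)=\frac{\sum_{v}\min\{\Q_t(A,v),\,\Q_t(A^c,v)\}}{2m(A)}\leq1 .
\]
Let $\check\Phi_t$ be its minimum over proper sets, and $\check\Phi_t(r)$ its minimum over proper sets of measure at most $r$. With the abbreviation
\[
F_t(\phi)=\min\{\phi^2/t,\ \phi\},
\]
the main theorem of \cite{Mon06} is the following, up to rounding and a variant for convex profiles.

\begin{theorem}[Montenegro]\label{thm:old}
For every $t>0$,
\[
\tau(\epsilon)\leq\frac{12}{F_t(\check\Phi_t)}\log\frac1{\epsilon\sqrt{\pi_0}}
\qquad\textrm{and}\qquad
\tau(\epsilon)\leq12\int_{4\pi_0}^{4/\epsilon^2}\frac{dr}{r\,F_t(\check\Phi_t(r))}\,.
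\]
\end{theorem}

If one step of the chain carries some proper set $A$ exactly onto a set $B$, then $\check\Phi_t=0$ for all $t$. This happens precisely when $\P\P^*$ is reducible, and the other three quantities named above then vanish as well. An example is the walk on $\{0,1\}^d$, $d\geq 2$, which deletes the first bit and appends a random one. It carries $\{x_2=0\}$ onto $\{x_1=0\}$, although it is exactly uniform after $d$ steps.

One step without mixing is therefore no obstruction. What slows a chain is a set which can be {\em followed} for a long time with little loss. We measure the loss at each step and average it along the motion of the set.

\begin{definition}\label{def:chi}
The {\em leak} from $A\subset V$ to $B\subset V$ at threshold $t$ is
\[
L_t(A,B)=\Q_t(A,B^c)+\Q_t(A^c,B).
\]
For proper $A$ let $\Phi_t(A,B)=L_t(A,B)/(2m(A))$, and define the {\em cost}
\[
c(A,B)=\min\Big\{1,\ \sup_{0<t\leq1/2}F_t\big(\Phi_t(A,B)\big)\Big\}.
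\]
The {\em cyclic conductance} is
\[
\chi=\min\ \frac1k\sum_{i=0}^{k-1}c(A_i,A_{i+1}),
\]
where the minimum is over all $k\geq1$ and all cycles $A_0,A_1,\ldots,A_k=A_0$ of proper sets. For $r\geq\pi_0$, the {\em cyclic conductance profile} $\chi(r)$ is the same minimum restricted to cycles with every $\pi(A_i)\leq r$.
\end{definition}

The minima exist, because a cycle which repeats a set splits into two shorter cycles. Since $\Phi_1(A,A)=\Q(A,A^c)/m(A)$ is the usual conductance of $A$, the constant $\chi$ is on the scale of a squared conductance. Our main result is proved in Section \ref{sec:mixing}.

\begin{theorem}\label{thm:main}
Every finite ergodic Markov chain has $\chi>0$ and
\[
\frac{\log(2-\epsilon^2)}{\sqrt{8\chi}}\ \leq\ \tau(\epsilon)\ \leq\ \frac1\chi\left(1+12\log\frac1{\epsilon\sqrt{\pi_0}}\right).
\]
In terms of the profile,
\[
\tau(\epsilon)\leq13\int_{16\pi_0}^{64/\epsilon^2}\frac{dr}{r\,\chi(r)}\,.
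\]
\end{theorem}

To compare the two theorems, minimize the leak one vertex at a time. This gives $\check\Phi_t(A)=\min_{B\subset V}\Phi_t(A,B)$. Also $\check\Phi_t(A)=\check\Phi_{1/2}(A)$ for $t\geq1/2$. Hence for all $t>0$,
\begin{equation}\label{eqn:compare}
c(A,B)\geq F_t(\check\Phi_t(A)),\qquad \chi\geq F_t(\check\Phi_t),\qquad \chi(r)\geq F_t(\check\Phi_t(r)).
\end{equation}
Theorem \ref{thm:old} uses the cheapest step, and Theorem \ref{thm:main} uses the cheapest average. So the new bounds are never worse by more than an absolute constant, and Remark \ref{rmk:contains} shows that our proof recovers the old ones with no loss. In addition, the new bounds are always finite and have a converse.

The closest earlier results which allow $\P\P^*$ to be reducible are of two kinds. Lange, Liu, Peyerimhoff and Post \cite{LLPP15}, and recently Vadhan and Zhang \cite{VZ26}, measure how nearly a chain visits $p$ disjoint sets in rotation. For each $p$ they compare this with the eigenvalues of a Hermitian rotated Laplacian, rather than with the mixing time. The second kind passes to powers of the kernel, as in the isoperimetric constants of $\P^{*n}\P^n$ studied by W\"ubker \cite{Wub09}, and in Paulin's pseudo-spectral gap \cite{Pau15}
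\[
\gamma_{ps}=\max_{n\geq1}\frac{1-\beta_n^2}{n}\,.
\]
Here $\beta_n$ is the norm of $\P^n$, or equivalently of $\P^{*n}$, on functions of mean zero. The gap $\gamma_{ps}$ does characterize mixing up to a logarithm, but its definition involves the $n$-step transitions. (Chatterjee's gap \cite{Cha23} is a one-step quantity, but it governs empirical averages and is positive for periodic chains.) We obtain a one-step Cheeger inequality for $\gamma_{ps}$, with no dependence on the size of the state space.

\begin{theorem}\label{thm:cheeger}
Every finite ergodic Markov chain satisfies
\[
\frac{\chi}{150}\leq\gamma_{ps}\leq12\sqrt\chi\,.
\]
\end{theorem}

\noindent Both sides are attained up to constants; see Remark \ref{rmk:sharp}.

Conductance is often estimated by canonical paths \cite{JS88,Sin92,DS91}. The paths of \cite{Mon06} alternate between forward and backward edges, and they join all pairs of states only if $\P\P^*$ is irreducible. We show that the order of the edges does not matter, provided the two directions are used equally often.

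\begin{definition}\label{def:paths}
A {\em balanced path} from $x$ to $y$ is a sequence $x=x_0,x_1,\ldots,x_\ell=y$ with signs $\sigma_1,\ldots,\sigma_\ell\in\{1,-1\}$ of sum zero. Step $j$ {\em uses} the edge $(x_{j-1},x_j)$ if $\sigma_j=1$, and the edge $(x_j,x_{j-1})$ if $\sigma_j=-1$. Every edge $(u,v)$ used must have $\P(u,v)>0$.

Given a balanced path $\gamma_{xy}$ for each ordered pair $x\neq y$, let $N_{xy}(u,v)$ count the steps of $\gamma_{xy}$ which use $(u,v)$. The {\em load} on this edge is $\lambda(u,v)=\sum_{x\neq y}\pi(x)\pi(y)N_{xy}(u,v)$.
\end{definition}

\begin{theorem}\label{thm:paths}
Suppose that a family of balanced paths and numbers $1\leq\rho_v\leq\rho_e$ satisfy
\[
\lambda(u,v)\leq\rho_e\,\Q(u,v)\quad\textrm{and}\quad\sum_{w\in V}\lambda(w,v)\leq\rho_v\,\pi(v)\qquad\textrm{for all }u,v\in V.
\]
Then $\chi\geq1/(1800\rho_v\rho_e)$, and so
\[
\tau(\epsilon)\leq1800\,\rho_v\rho_e\left(1+12\log\frac1{\epsilon\sqrt{\pi_0}}\right).
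\]
\end{theorem}

This is proved in Section \ref{sec:paths}. Section \ref{sec:examples} returns to the two examples of \cite{Mon06}, assuming only ergodicity. For max-degree walks on Eulerian multigraphs with $N$ vertices and maximum degree $d$, the worst mixing time has order exactly $dN^3$. For walks on groups, the square of the diameter in the bounds of Babai \cite{Bab91} and Diaconis and Saloff-Coste \cite{DSC93} becomes a fourth power, and no smaller power suffices.

\section{Evolving Sets}\label{sec:evolving}

The upper bounds use the evolving set process of Morris and Peres \cite{MP05}, in the normalization of Montenegro and Tetali \cite{MT06}. Everything in this section is due to them.

\begin{definition}
For $A\subset V$ and $u\in(0,1]$ let $A_u=\{v:\,\Q(A,v)\geq u\pi(v)\}$. The {\em evolving set process} $S_0,S_1,\ldots$ moves from $A$ to $A_u$, with an independent uniform $u$ at each step. Expectation for the process started at $A$ is written $\EE_A$. For proper $A$ put
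\[
\psi(A)=1-\int_0^1\sqrt{m(A_u)/m(A)}\,du .
\]
\end{definition}

The sets $A_u$ decrease with $u$, and the states $\emptyset$ and $V$ are absorbing.

\begin{lemma}\label{lem:evolving}
The sequence $\pi(S_n)$ is a martingale, $\sqrt{m(S_n)}$ is a supermartingale, and
\[
\|\P^{*n}\1_A-\pi(A)\|\leq\EE_A\sqrt{m(S_n)}\,.
\]
In particular $\|k_n^x-1\|\leq\EE_{\{x\}}\sqrt{m(S_n)}\,/\pi(x)$.
\end{lemma}

\begin{proof}
We have $\int_0^1\1_{A_u}(v)\,du=\Q(A,v)/\pi(v)=\P^*\1_A(v)$. Averaging over $v$ gives the first claim, and concavity of $\sqrt{z(1-z)}$ gives the second. By induction $\P^{*n}\1_A-\pi(A)=\EE_A[\1_{S_n}-\pi(S_n)]$. Now use the triangle inequality and $\|\1_S-\pi(S)\|^2=m(S)$. Finally, $k_n^x=\P^{*n}\1_{\{x\}}/\pi(x)$.
\end{proof}

The usual next step is to bound $\psi(A)$ from below for all sets of a given size. That is impossible here, since $\psi(A)$ may be zero. We will instead keep account of the cost paid along each trajectory.

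\section{Mixing bounds with Cyclic Conductance}\label{sec:mixing}

In this section we prove Theorems \ref{thm:main} and \ref{thm:cheeger}. It is convenient to work with sequences of sets which need not close up.

\begin{definition}
Let $W(n)$ be the minimum of $\sum_{i<n}c(A_i,A_{i+1})$ over all sequences $A_0,\ldots,A_n$ of proper sets. Let $W_r(n)$ be the minimum subject to $\pi(A_i)\leq r$ for every $i$.
\end{definition}

Closing a sequence into a cycle adds one step, of cost at most $1$. In the other direction, when an optimal cycle is repeated periodically, its windows of $n$ steps have average cost $n\chi(r)$. Thus
\begin{equation}\label{eqn:window}
(n+1)\chi(r)-1\leq W_r(n)\leq n\chi(r),
\end{equation}
and the case $r=1$ relates $W$ to $\chi$.

We also record some properties of the leak. If $X_0,X_1,\ldots$ is the stationary chain, then $L_1(A,B)=\Pr(\1_A(X_0)\neq\1_B(X_1))$. For $t\leq1$ we have $\Q_t\geq t\Q$, and therefore
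\begin{equation}\label{eqn:drift}
|m(A)-m(B)|\leq|\pi(A)-\pi(B)|\leq L_1(A,B)\leq L_t(A,B)/t .
\end{equation}
Leaks and costs are unchanged when both sets are complemented.

The upper bounds all come from the following estimate.

\begin{theorem}\label{thm:key}
For every proper set $A$,
\begin{equation}\label{eqn:key}
\int_0^1\sqrt{m(A_u)}\;e^{c(A,A_u)/12}\,du\leq\sqrt{m(A)}\,.
\end{equation}
Consequently, for all $n\geq0$,
\begin{equation}\label{eqn:decay}
\|\P^{*n}\1_A-\pi(A)\|\leq e^{-W(n)/12}\sqrt{m(A)}
\qquad\textrm{and}\qquad
\|k_n^x-1\|\leq\frac{e^{-W(n)/12}}{\sqrt{\pi(x)}}\,.
\end{equation}
\end{theorem}

\begin{proof}
We write $\psi=\psi(A)$ as an integral of local terms $\delta_u$, and bound the cost of the step to $A_u$ by a combination of $\psi$ and $\delta_u$. Put
\[
a_u=\frac{\pi(A_u)}{\pi(A)},\qquad b_u=\frac{1-\pi(A_u)}{1-\pi(A)},\qquad
z_u=a_u-b_u=\frac{\pi(A_u)-\pi(A)}{m(A)},\qquad
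\delta_u=\frac{(\sqrt{a_u}-\sqrt{b_u})^2}2 .
\]
Both $a_u$ and $b_u$ integrate to $1$, and $a_ub_u=m(A_u)/m(A)$. Hence $\int_0^1\delta_u\,du=\psi$.

Let $H(z)=1+z/2-\sqrt{1+z}$. This function is convex and increasing on $[0,\infty)$, with $H(0)=0$. Since $\min\{a_u,b_u\}\leq1$, Lemma \ref{lem:inequality} of the Appendix gives
\begin{equation}\label{eqn:elementary}
F_t(\phi)\leq12\,t\,H(\phi/t),\qquad H(|z_u|)\leq\delta_u,\qquad
\sqrt{a_ub_u}\left(e^{\min\{3\delta_u,1\}/12}-1\right)\leq\frac{\delta_u}2 .
\end{equation}

Fix $u$ and $t\leq1/2$, and write $z^\pm=\max\{\pm z,0\}$. For each vertex $v$,
\[
\Q_t(A,v)=\pi(v)\int_0^t\1_{A_s}(v)\,ds,\qquad
\Q_t(A^c,v)=\pi(v)\int_0^t\big(1-\1_{A_{1-s}}(v)\big)\,ds .
\]
Sum the first identity over $v\notin A_u$ and the second over $v\in A_u$. This gives
\[
L_t(A,A_u)=\int_0^t\big[\pi(A_s\setminus A_u)+\pi(A_u\setminus A_{1-s})\big]\,ds .
\]
The sets are nested, so
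\begin{align*}
\frac{\Phi_t(A,A_u)}t
&=\frac1{2t}\int_0^t\big[(z_s-z_u)^++(z_u-z_{1-s})^+\big]\,ds\\
&=\frac1{2t}\int_0^t\big[\max\{z_s,z_u\}+\max\{-z_{1-s},-z_u\}\big]\,ds\\
&\leq\frac1{2t}\int_0^t\big[\max\{z_s^+,z_u^+\}+\max\{z_{1-s}^-,z_u^-\}\big]\,ds .
\end{align*}
The last line is an average over two copies of $[0,t]$. By Jensen's inequality,
\[
H\left(\frac{\Phi_t(A,A_u)}t\right)
\leq\frac1{2t}\int_0^t\big[H(z_s^+)+H(z_{1-s}^-)+H(z_u^+)+H(z_u^-)\big]\,ds
\leq\frac{\psi+t\delta_u}{2t}\,.
\]
Here we used $H(z^+)+H(z^-)=H(|z|)$, the second part of \eqref{eqn:elementary}, and the fact that $(0,t)$ and $(1-t,1)$ are disjoint. The first part of \eqref{eqn:elementary} now gives $F_t(\Phi_t(A,A_u))\leq6\psi+6t\delta_u$. Taking the supremum over $t\leq1/2$,
\begin{equation}\label{eqn:cost}
c(A,A_u)\leq6\psi+3\delta_u .
\end{equation}
Costs are at most $1$, so in fact $c(A,A_u)\leq6\psi+\min\{3\delta_u,1\}$. By the third part of \eqref{eqn:elementary},
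\[
\int_0^1\sqrt{a_ub_u}\;e^{c(A,A_u)/12}\,du
\leq e^{\psi/2}\int_0^1\Big(\sqrt{a_ub_u}+\frac{\delta_u}2\Big)du
=e^{\psi/2}\Big(1-\frac\psi2\Big)\leq1 .
\]
This is \eqref{eqn:key}. Iterating it gives
\begin{equation}\label{eqn:super}
\EE_A\left[\sqrt{m(S_n)}\,\exp\Big(\frac1{12}\sum_{i<n}c(S_i,S_{i+1})\Big)\right]\leq\sqrt{m(A)},
\end{equation}
where the integrand is read as zero if $S_n$ is not proper. If $S_n$ is proper then so are $S_0,\ldots,S_{n-1}$, and the sum is at least $W(n)$. Lemma \ref{lem:evolving} then gives \eqref{eqn:decay}.
\end{proof}

\begin{remark}\label{rmk:contains}
By \eqref{eqn:compare} we have $W(n)\geq nF_t(\check\Phi_t)$, so \eqref{eqn:decay} contains the first bound of Theorem \ref{thm:old} with the same constant. Moreover, integrating \eqref{eqn:cost} over $u$ gives $\psi(A)\geq F_t(\check\Phi_t(A))/9$. All forms of Theorem \ref{thm:old} are derived in \cite{Mon06} from this inequality with $12$ in place of $9$.
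\end{remark}

For the converse we show that a cheap sequence of sets lets the chain remember where it started.

\begin{lemma}\label{lem:converse}
For all $n\geq1$, $\ \log(2-\beta_n^2)\leq n\sqrt{8\chi}$.
\end{lemma}

\begin{proof}
Let $\eta=n\sqrt{2\chi}$. The claim is trivial if $\eta\geq1$, so assume $\eta<1$. By \eqref{eqn:window} there are proper sets $A_0,\ldots,A_n$ of total cost at most $n\chi$. Write $\phi_i=\Phi_1(A_i,A_{i+1})$. By \eqref{eqn:drift} we have $\Phi_{1/2}(A_i,A_{i+1})\geq\phi_i/2$, so $c(A_i,A_{i+1})\geq\frac12\min\{\phi_i,1\}^2$. Cauchy--Schwarz gives $\sum_i\min\{\phi_i,1\}\leq\eta<1$, and therefore $\sum_i\phi_i\leq\eta$.

Let $m_0=m(A_0)$ and $\Lambda_j=\sum_{i<j}L_1(A_i,A_{i+1})$. By \eqref{eqn:drift}, $m(A_j)\leq m_0+\Lambda_j$. It follows that $m_0+\Lambda_{j+1}\leq(1+2\phi_j)(m_0+\Lambda_j)$, and so
\[
m_0+\Lambda_n\leq e^{2\eta}m_0 .
\]
On the other hand, for the stationary chain a union bound gives
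\[
\Lambda_n\geq\EE\big(\1_{A_0}(X_0)-\1_{A_n}(X_n)\big)^2 .
\]
The best mean square predictor of $\1_{A_0}(X_0)$ given $X_n$ is $\P^{*n}\1_{A_0}(X_n)$. Hence
\[
\Lambda_n\geq m_0-\|\P^{*n}\1_{A_0}-\pi(A_0)\|^2\geq(1-\beta_n^2)\,m_0 .
\]
Together the two estimates give $2-\beta_n^2\leq e^{2\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f$ has mean zero then $|\P^nf(x)|=|\langle k_n^x-1,f\rangle|\leq\|k_n^x-1\|\,\|f\|$. So $\beta_n\leq\epsilon$ at $n=\tau(\epsilon)$, and this $n$ is positive because $\beta_0=1$. Lemma \ref{lem:converse} gives both $\chi>0$ and the lower bound.

For the first upper bound take $n=\big\lfloor\chi^{-1}\big(1+12\log\frac1{\epsilon\sqrt{\pi_0}}\big)\big\rfloor$. Then $W(n)\geq12\log\frac1{\epsilon\sqrt{\pi_0}}$ by \eqref{eqn:window}, and \eqref{eqn:decay} applies.

For the profile bound, fix $r\geq\pi_0$ and let $k=\lfloor18/\chi(r)\rfloor$, so that $W_r(k)\geq17$. We claim that every $A\subset V$ satisfies
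\begin{equation}\label{eqn:halving}
\EE_A\sqrt{m(S_k)}\leq\frac{\sqrt{m(A)}}4+\frac{\pi(A)}{\sqrt r}\,.
\end{equation}
We may assume $A$ is proper. Let $T$ be the first time at which $\pi(S_T)>r$. On the event $T>k$, either $m(S_k)=0$ or the first $k$ steps cost at least $17$. By \eqref{eqn:super} this event contributes at most $e^{-17/12}\sqrt{m(A)}\leq\sqrt{m(A)}/4$. On the event $T\leq k$ we have $\sqrt{m(S_T)}\leq\pi(S_T)/\sqrt r$. Lemma \ref{lem:evolving} and optional stopping give
\[
\EE_A\big[\sqrt{m(S_k)};\,T\leq k\big]\leq\EE_A\big[\sqrt{m(S_T)};\,T\leq k\big]
\leq\frac{\EE_A\,\pi(S_{\min\{T,k\}})}{\sqrt r}=\frac{\pi(A)}{\sqrt r}\,,
\]
which proves \eqref{eqn:halving}.

Now fix $x$ and let $y_n=\EE_{\{x\}}\sqrt{m(S_n)}/\pi(x)$, so that $y_0\leq\pi_0^{-1/2}$. Applying \eqref{eqn:halving} at $A=S_n$ shows that $y_{n+k}\leq y_n/4+r^{-1/2}$. Take $r=r_j=16\cdot4^j\pi_0$. Then $\lfloor18/\chi(r_j)\rfloor$ steps improve the bound $y\leq2^{-j}\pi_0^{-1/2}$ to $y\leq2^{-j-1}\pi_0^{-1/2}$. Let $J$ be least with $2^{-J}\pi_0^{-1/2}\leq\epsilon$, so that $r_J<64/\epsilon^2$. Since $\chi(r)$ is non-increasing,
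\[
\tau(\epsilon)\leq\sum_{j<J}\frac{18}{\chi(r_j)}\leq\frac{18}{\log4}\int_{r_0}^{r_J}\frac{dr}{r\,\chi(r)}\,.
\]
Finally, $18/\log4<13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheeger}]
We use the classical Cheeger inequality \cite{JS88,LS88}: if a reversible kernel has ergodic flow at least $h\,m(A)$ from $A$ to $A^c$ for every $A$, then its second largest eigenvalue is at most $1-h^2/8$.

Let $n=\lfloor7/\chi\rfloor$, so that $W(n)\geq6$. The reversible kernel $\P^n\P^{*n}$ has second eigenvalue $\beta_n^2$. By \eqref{eqn:decay}, its flow from $A$ to $A^c$ is
\[
\pi(A)-\|\P^{*n}\1_A\|^2=m(A)-\|\P^{*n}\1_A-\pi(A)\|^2\geq(1-e^{-1})\,m(A).
\]
Hence $\gamma_{ps}\geq(1-e^{-1})^2/(8n)\geq\chi/150$.

Conversely, choose $k$ with $\beta_k^2=1-k\gamma_{ps}$. Let $j=\lceil1/(k\gamma_{ps})\rceil$ and $n=jk$. Then $n\leq2/\gamma_{ps}$ and $\beta_n^2\leq\beta_k^{2j}\leq e^{-1}$. Lemma \ref{lem:converse} gives $\gamma_{ps}\leq2\sqrt{8\chi}/\log(2-e^{-1})\leq12\sqrt\chi$.
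\end{proof}

\section{Balanced path bounds}\label{sec:paths}

Every ergodic chain has balanced paths between all pairs of states. Indeed, if all entries of $\P^k$ are positive, one can go $k$ steps forward from $x$ to any state and then $k$ steps backward to $y$. Several earlier path families are special cases.

\begin{itemize}
\item The alternating paths of \cite{Mon06} have signs $1,-1,1,-1,\ldots$. Such a path can be shortened until no vertex occurs twice in positions of the same parity. It then uses each edge at most once, and at most two edges with a given head. So Theorem \ref{thm:paths} includes the bound of order $\rho_e\max\{\rho_v,1/2\}\log\frac1{\epsilon\sqrt{\pi_0}}$ from \cite{Mon06}, though with a larger absolute constant.
\item When every state has a loop, a directed path becomes balanced once a backward loop is inserted after each step.
\item For a reversible chain, any path of even length can be given alternating signs.
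\end{itemize}

Think of a forward step as advancing a clock and a backward step as turning it back. A balanced path ends at the time it began. If a moving set separates its endpoints at that time, then somewhere the path must cross a leak. This gives the main lemma of the section. The choice of threshold as a ratio of the two congestions is taken from \cite{Mon06}.

\begin{lemma}\label{lem:paths}
Under the hypotheses of Theorem \ref{thm:paths}, let $t=\rho_v/(2\rho_e)$. If $(B_i)_{i\in\ZZ}$ are subsets of $V$, all but finitely many of them empty, then
\[
\sum_i m(B_i)\leq\rho_e\sum_i L_t(B_i,B_{i+1}).
\]
\end{lemma}

We first deduce the theorem. The lemma weights each step by the size of its set, whereas $\chi$ does not. This is handled by \eqref{eqn:drift}, which says that a set cannot change size without leaking.

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Note that $t\leq1/2$. Let $n=\lfloor5\rho_v\rfloor$, and let $A_0,\ldots,A_n$ be proper sets. Complementing all of them if necessary, assume $\pi(A_0)\leq1/2$. Then $\pi(A_0)\leq2m_0$, where $m_0=m(A_0)$. Put $\Lambda_j=\sum_{i<j}L_t(A_i,A_{i+1})$. By \eqref{eqn:drift},
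\begin{equation}\label{eqn:sizes}
|m(A_j)-m_0|\leq|\pi(A_j)-\pi(A_0)|\leq\Lambda_j/t .
\end{equation}

We claim that $\Lambda_n>tm_0/2$. Suppose not. Then $m(A_j)\geq m_0/2$ for all $j\leq n$. Apply Lemma \ref{lem:paths} to the sequence $\ldots,\emptyset,A_0,\ldots,A_{n-1},\emptyset,\ldots$, whose leaks at the two ends are
\[
L_t(\emptyset,A_0)=t\pi(A_0),\qquad
L_t(A_{n-1},\emptyset)=\Q_t(A_{n-1},V)\leq L_t(A_{n-1},A_n)+t\pi(A_n).
\]
Together with \eqref{eqn:sizes}, this yields
\[
\frac{n+1}2\,m_0\leq\sum_{i<n}m(A_i)\leq\rho_e\big(t\pi(A_0)+\Lambda_n+t\pi(A_n)\big)
\leq2\rho_e\big(t\pi(A_0)+\Lambda_n\big)\leq\frac52\,\rho_vm_0 .
\]
This contradicts $n+1>5\rho_v$, and the claim follows.

Let $j\leq n$ be least with $\Lambda_j>tm_0/2$. For $i<j$, \eqref{eqn:sizes} gives $m(A_i)\leq3m_0/2$. Hence
\[
\sum_{i<j}\Phi_t(A_i,A_{i+1})\geq\frac{\Lambda_j}{3m_0}>\frac t6\,.
\]
The truncated values $\phi_i=\min\{\Phi_t(A_i,A_{i+1}),t\}$ therefore also have sum at least $t/6$. Since $c(A_i,A_{i+1})\geq\phi_i^2/t$, Cauchy--Schwarz shows that $W(n)\geq t/(36n)$. By \eqref{eqn:window},
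\[
\chi\geq\frac t{36n^2}\geq\frac1{1800\rho_v\rho_e}\,.
\]
The mixing bound follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:paths}]
Call a triple $(u,v,i)$ a {\em crossing} if $\1_{B_i}(u)\neq\1_{B_{i+1}}(v)$. Suppose that $\1_{B_k}(x)\neq\1_{B_k}(y)$. Give the vertex $x_j$ of $\gamma_{xy}$ the time $k_j=k+\sigma_1+\cdots+\sigma_j$. Every step then uses an edge whose head is one time unit later than its tail. As $k_\ell=k_0=k$, the value $\1_{B_{k_j}}(x_j)$ changes at some step, and that step is a crossing.

A crossing $(u,v,i)$, together with a step of $\gamma_{xy}$ which uses $(u,v)$, determines $k$. Summing over $x$, $y$ and $k$ with weights $\pi(x)\pi(y)$ therefore gives
\[
\sum_k2m(B_k)\leq\sum_{\textrm{crossings }(u,v,i)}\lambda(u,v).
\]
Fix $v$ and $i$. The vertices $u$ which give a crossing form the set $U=B_i$ if $v\notin B_{i+1}$, and the set $U=B_i^c$ if $v\in B_{i+1}$. In either case
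\[
\sum_{u\in U}\lambda(u,v)\leq\min\{\rho_e\Q(U,v),\,\rho_v\pi(v)\}\leq2\rho_e\,\Q_t(U,v).
\]
The right side sums over $v$ to $2\rho_eL_t(B_i,B_{i+1})$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example estimates the profile directly, and the second uses paths. Both families were treated in \cite{Mon06} under the assumption that alternating paths exist.

\begin{example}\label{ex:euler}
Take a strongly connected directed multigraph on $N$ vertices in which in-degree equals out-degree everywhere, and let $d$ be the largest out-degree. The max-degree walk adds loops until all out-degrees are $d$, and then follows a uniformly random outgoing edge. Its stationary distribution is uniform. Assume that it is aperiodic, which forces $d\geq2$. When $\P\P^*$ is irreducible, \cite{Mon06} gives $\tau(\epsilon)=O(dN^2\log\frac2\epsilon)$. See \cite{BPS18} for lazy simple walks on Eulerian digraphs, and \cite{CP26} for related extremal questions about primitive matrices.

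Let $\mathcal F_k$ be the family of sets which begin a sequence of $k$ steps with zero leak. That is, $\mathcal F_0=2^V$ and
\[
\mathcal F_{k+1}=\{A:\ L_1(A,B)=0\textrm{ for some }B\in\mathcal F_k\}.
\]
Zero leak means that $\1_A(x)=\1_B(y)$ on every edge $(x,y)$. So the $\mathcal F_k$ form a decreasing sequence of Boolean algebras, and by the recursion this sequence is constant as soon as two consecutive terms agree. It reaches $\{\emptyset,V\}$ once $\P^k$ has positive entries. Let $\kappa$ be the least $k$ with $\mathcal F_k=\{\emptyset,V\}$. The number of atoms falls at each step until then, so $\kappa\leq N-1$. The assumption in \cite{Mon06} is that $\kappa=1$.

Any $\kappa$ consecutive steps between proper sets include one with positive leak. (Windows of steps are used in a similar way for time-varying averaging in \cite{NOOT09}.) At $t=1/d$ such a step has $L_t\geq1/(dN)$. Suppose its first set has measure at most $r$, and put $r'=\min\{r,1/4\}$. Then $\Phi_t\geq1/(2dNr')$, and this lower bound is at most $t$. So the step costs at least $1/(4dN^2r'^2)$, and \eqref{eqn:window} gives
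\[
\chi(r)\geq\frac1{4\kappa dN^2\min\{r,1/4\}^2}\,.
\]
By Theorem \ref{thm:main},
\[
\tau(\epsilon)\leq52\,\kappa dN^2\left(\frac1{32}+\frac1{16}\log\frac{256}{\epsilon^2}\right)
\leq7\kappa dN^2\log\frac{21}\epsilon\leq7dN^3\log\frac{21}\epsilon\,.
\]

The order $dN^3$ is attained for all $d\geq2$ and $N\geq4$. On $\ZZ_N$ draw $d$ parallel edges from each $x$ to $x+1$. Then replace one edge $-1\to0$ and one edge $0\to1$ by an edge $-1\to1$ and a loop at $0$. Let $X_n$ be the stationary walk, with jumps $\xi_n\in\{0,1,2\}$, and put
\[
M_n=\sum_{j=1}^n(\xi_j-1)-\frac{\1_{\{0\}}(X_n)-\1_{\{0\}}(X_0)}{d-1}\,.
\]
From state $-1$ the increment of $M$ is $1$ with probability $1/d$, and $-1/(d-1)$ otherwise. From state $0$ the signs are reversed, and from every other state the increment is zero. Thus $M$ is a martingale with $\EE M_n^2=2n/((d-1)N)$.

Let $\theta<7/N$ be the least positive number with $e^{iN\theta}=1$, and define
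\[
f(x)=\exp\Big(i\theta\Big(x-\frac{\1_{\{0\}}(x)}{d-1}\Big)\Big).
\]
Then $f(X_n)\overline{f(X_0)}=e^{i\theta(n+M_n)}$, and the mean of $f$ has modulus at most $2/N\leq1/2$. Therefore
\[
\beta_n+\frac14\geq\big|\EE f(X_n)\overline{f(X_0)}\big|\geq\EE\cos(\theta M_n)\geq1-\frac{49\,n}{(d-1)N^3}\,.
\]
It follows that $\tau(1/2)\geq(d-1)N^3/196$. So Theorem \ref{thm:main} gives the correct order for this chain. Theorem \ref{thm:old} gives no bound, because $L_1(\{1\},\{2\})=0$.
\end{example}

\begin{example}\label{ex:cayley}
Let $p$ be a probability distribution with support $S$ on a finite group $G$, and let $p_0=\min_{s\in S}p(s)$. Suppose that the walk $\P(g,gs)=p(s)$ is ergodic. Let $\Delta$ be the diameter of $G$ with respect to $S\cup S^{-1}$. For lazy symmetric walks, $\tau(\epsilon)=O(\Delta^2p_0^{-1}\log\frac{|G|}\epsilon)$ \cite{Bab91,DSC93}. The extension in \cite{Mon06} needs $SS^{-1}$ to generate $G$, which is also the condition for the root profile to be positive \cite[Lemma 4.4]{PQ26}. This condition can fail badly. The cycles $(1\,2\cdots k)$ and $(1\,2\cdots k-1)$ give an ergodic walk on the symmetric group, but for them $SS^{-1}$ generates a group of order two.

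A {\em word} is a sequence of formal letters $s^{\pm1}$ with $s\in S$. Let $\Delta_{bal}$ be the least $\ell$ such that every element of $G$ is represented by a word of length at most $\ell$ whose exponents sum to zero. Fix such a word for each $g\neq id$, and let $N(g,s)$ count its letters $s^{\pm1}$. As in \cite{DSC93}, join $x$ to $y$ by reading off the word for $x^{-1}y$. The exponents serve as signs, so these paths are balanced.

Given a letter $s^{\pm1}$ in the word for $g$ and an edge $(u,us)$, exactly one starting point $x$ makes that letter use that edge. Hence
\[
\lambda(u,us)=\frac1{|G|^2}\sum_{g\neq id}N(g,s),
\]
and Theorem \ref{thm:paths} applies with $\rho_v=\Delta_{bal}$ and $\rho_e=\Delta_{bal}/p_0$. Lemma \ref{lem:groups} of the Appendix shows that $\Delta_{bal}\leq16\Delta^2$. Thus every ergodic walk on a finite group satisfies
\[
\tau(\epsilon)\leq\frac{1800\,\Delta_{bal}^2}{p_0}\left(1+12\log\frac{\sqrt{|G|}}\epsilon\right)
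=O\left(\frac{\Delta^4}{p_0}\log\frac{|G|}\epsilon\right).
\]

This is optimal up to the logarithm. For $a\geq2$ take $G=\ZZ_{a^2}$, with $p(a+1)=p_0\leq1/2$ and $p(a)=1-p_0$. The walk is ergodic, since $X_n-X_0-na$ is binomial modulo $a^2$. Each element has the form $ja+k=(j-k)a+k(a+1)$ with $0\leq j,k<a$, so $\Delta\leq2a$. Let $\theta<7/a^2$ be the least positive number with $e^{ia^2\theta}=1$. The character $e^{i\theta x}$ has an eigenvalue of squared modulus
\[
1-2p_0(1-p_0)(1-\cos\theta)\geq1-p_0\theta^2 .
\]
So $\beta_n^2\geq1-49np_0/a^4$, which gives $\tau(1/2)\geq\Delta^4/(1100\,p_0)$.
\end{example}

\begin{remark}\label{rmk:sharp}
Neither side of Theorem \ref{thm:cheeger} can be improved by more than a constant factor. Its proof found $n\leq2/\gamma_{ps}$ with $\beta_n^2\leq e^{-1}$. For the slow chain of Example \ref{ex:euler} this forces $\gamma_{ps}=O(1/(dN^3))=O(\chi)$.

For the other side, consider the walk on the path $1,2,3,4$ which moves from $2$ or $3$ to a uniform neighbor, and leaves $1$ or $4$ with a small probability $\eta$. It is reversible, and its non-trivial eigenvalues are $1-2\eta/3+O(\eta^2)$ and $\pm1/2+O(\eta)$. The set $A=\{1,2\}$ has $\Phi_t(A,A)\leq4t\eta$, so $\chi\leq c(A,A)\leq8\eta^2$. Hence $\gamma_{ps}=\Omega(\sqrt\chi)$.
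\end{remark}

\appendix
\section{Appendix}

We first verify the three estimates in \eqref{eqn:elementary}.

\begin{lemma}\label{lem:inequality}
The function $H(z)=1+z/2-\sqrt{1+z}$ satisfies $\min\{z^2,z\}\leq12H(z)$ for $z\geq0$. If $a,b\geq0$, $\min\{a,b\}\leq1$ and $\delta=\frac12(\sqrt a-\sqrt b)^2$, then
\[
H(|a-b|)\leq\delta\qquad\textrm{and}\qquad\sqrt{ab}\left(e^{\min\{3\delta,1\}/12}-1\right)\leq\frac\delta2\,.
\]
\end{lemma}

\begin{proof}
We have
\[
H(z)=\frac{(\sqrt{1+z}-1)^2}2=\frac{z^2}{2(\sqrt{1+z}+1)^2}\,.
\]
Since $2(\sqrt2+1)^2<12$, the first claim holds for $z\leq1$. For $z\geq1$, convexity gives $H(z)\geq zH(1)\geq z/12$.

The numbers $\sqrt a$ and $\sqrt b$ are $\mu$ and $\mu+\sqrt{2\delta}$ in some order, where $\mu\leq1$. So $1+|a-b|\leq(1+\sqrt{2\delta})^2$, which is the second claim. Also $\sqrt{ab}\leq1+\sqrt{2\delta}$.

Let $s=\min\{3\delta,1\}$. By convexity $e^{s/12}-1\leq s(e^{1/12}-1)\leq s/11$. Since $s\leq3\delta$ and $s\leq\sqrt{3\delta}$,
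\[
\sqrt{ab}\,(e^{s/12}-1)\leq\frac{(1+\sqrt{2\delta})\,s}{11}\leq\frac{(3+\sqrt6)\,\delta}{11}\leq\frac\delta2\,.\qedhere
\]
\end{proof}

It remains to bound the balanced diameter. We cancel the exponent sum of a shortest word using the standard relations of length at most $2\Delta+1$.

\begin{lemma}\label{lem:groups}
In the setting of Example \ref{ex:cayley}, $\Delta_{bal}\leq16\Delta^2$.
\end{lemma}

\begin{proof}
Write $e(w)$ for the exponent sum of a word $w$, and choose a shortest word $w_g$ for each $g\in G$. For $g\in G$ and $s\in S$, the word $w_g\,s\,w_{gs}^{-1}$ represents the identity and has length at most $2\Delta+1$. Call these words {\em relators}, and let $E$ be the set of their exponent sums $e(w_g)+1-e(w_{gs})$.

Along a closed directed walk of length $k$ in the Cayley graph, these sums telescope to $k$. By aperiodicity $E$ therefore has greatest common divisor $1$. Let $K$ be the largest absolute value of an element of $E$, so that $1\leq K\leq2\Delta+1$.

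Fix $g\in G$. Since $E$ generates $\ZZ_K$, the number $-e(w_g)$ is congruent modulo $K$ to a sum of at most $K-1$ elements of $E$. It differs from this sum by $jK$, where $|j|\leq K-1+\Delta/K$. So by appending at most $2(K-1)+\Delta\leq5\Delta$ relators or their inverses to $w_g$, we obtain a word for $g$ with exponent sum zero. Its length is at most $\Delta+5\Delta(2\Delta+1)\leq16\Delta^2$.
\end{proof}

\end{document}
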